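\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fix}{\Pi^0_{N-1}\mbox{\rm -Fix}}
\newcommand{\KP}{\mathrm{KP}\Pi_N}

\title{A short wellfoundedness proof for $\Pi_N$-reflection\\ by means of a first order operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Arai's theorem that each initial segment below $\Omega$ of the notation system $Od(\Pi_N)$ is provably wellfounded, both in the theory of $\Pi^0_{N-1}$-inductive definitions and in $\KP$. The proof uses an operator which adds one diagram at each stage.
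\end{abstract}

\section{Introduction}

This paper gives a new proof of the main result of Arai \cite{II}.

Fix an integer $N\geq 4$. Let $\KP$ be Kripke--Platek set theory with Infinity and with the reflection of $\Pi_N$-formulas to transitive sets. Arai's system $Od(\Pi_N)$ of ordinal diagrams describes its proof-theoretic ordinal. The upper bound is proved in \cite{III}. The lower bound is \cite[Theorems 5.1 and 6.1]{II}: for each diagram $\alpha<\Omega$, the theories $\Fix$ and $\KP$ prove that the diagrams below $\alpha$ are well ordered. These are Theorems \ref{th:fix} and \ref{th:kp} below.

There are two proofs in \cite{II}. The first defines an operator from decompositions of diagrams indexed by binary sequences, and much of the work goes into showing that diagrams enter the inductive set in increasing order. The second uses distinguished classes and a ramified hierarchy of Mahlo universes. It is recast in terms of towers of exponential orderings in \cite{LMPS}, and is adapted in \cite{wf} to the notation system of \cite{simpl}.

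We need no decompositions, distinguished classes, Mahlo universes or towers. Our operator adds at most one diagram to a set $X$, and that diagram lies above all of $X$. Thus the inductive set is well ordered by construction. The candidates for the next diagram form a single path in the tree of collapses. If the path is finite, we take its least element. If it is infinite, it has a unique \emph{critical point}, which is the range $rg_i$ of infinitely many of its members, and we take that point unless it is $\pi$. Locating it costs one quantifier for each level $i$, and this accounts for the class $\Pi^0_{N-1}$. A candidate is passed over only in the presence of an infinite descending sequence, which the usual induction on the arguments of collapses then excludes.

The operator and the analysis of paths in Section \ref{sec:path} are the new ingredients. The sets $\cC^\alpha(X)$ and $\cG(X)$ are variants of those in \cite{I,II}, which go back to Buchholz \cite{Bu} and Setzer \cite{Se}. The lemmata of Section \ref{sec:od}, Lemmata \ref{lem:C}, \ref{lem:chain}, \ref{lem:closed} and \ref{lem:TI}, and Claims \ref{cl:1} and \ref{cl:2} have close counterparts in \cite{Mahlo,I,II}; we prove all of them here. The passage from one level of a path to the next resembles the method of true stages \cite{Mo}, and the correspondence between exponentials and Turing jumps in \cite{MM}.

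\begin{definition}[\cite{RA,II}]\rm
An \emph{operator} $\Gamma$ maps subsets of $\omega$ to subsets of $\omega$. It is $\Pi^0_n$ if the relation $m\in\Gamma(X)$ is. Its \emph{stages} are $\Gamma^x=\bigcup_{y<x}\Gamma(\Gamma^y)$, and $\Gamma^\infty=\bigcup_x\Gamma^x$.

The theory $\Pi^0_n$-Fix extends PA by a linearly ordered sort of ordinals, and by a predicate $m\in\Gamma^x$ for each $\Pi^0_n$-operator $\Gamma$. It has induction on numbers and on ordinals for all formulas, the above equation for $\Gamma^x$, and the \emph{closure axiom} $\Gamma(\Gamma^\infty)\subseteq\Gamma^\infty$.
\end{definition}

\noindent{\bf General Conventions}. Sets of diagrams are definable classes. We put $Y|\alpha=\{\beta\in Y:\beta<\alpha\}$. We write $Y<\alpha$ [$Y\leq\alpha$] if every element of $Y$ is $<\alpha$ [$\leq\alpha$], and $\alpha\leq Y$ if some element of $Y$ is $\geq\alpha$. A set-valued function is extended to sets by taking unions. $TI[Y]$ is transfinite induction along $(Y,<)$ for all formulas. IH, MIH and SIH are the induction hypothesis and its main and subsidiary versions.

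Section \ref{sec:od} recalls the diagrams. Section \ref{sec:path} treats infinite paths, and Section \ref{sec:op} defines the operator. These three sections use only arithmetic with full induction. Section \ref{sec:fix} contains the wellfoundedness proof, and Section \ref{sec:kp} transfers it to $\KP$.

\section{The system $Od(\Pi_N)$}\label{sec:od}

We list everything that is assumed about $Od=Od(\Pi_N)$. The clauses for $<$ and $\cB_\sigma$ belong to \cite{Mahlo,I} and are not reprinted in \cite{II}; we state them in our own formulation. Apart from the definitions we take over only that $<$ is a primitive recursive linear ordering, provably in PA.

\subsection{Diagrams and their ordering}

Diagrams are terms in normal form. They are built from $0,\Omega,\pi$ by sums, the Veblen function $\varphi$, successors $\kappa^{+k}$ and \emph{collapses} $\eta=d^q_\sigma\alpha$. Here $\sigma$ is regular and $q$ is a sequence of at most $N-2$ quadruples of diagrams. Let $\cD_\sigma$ be the set of collapses with subscript $\sigma$, and $\cD$ the set of all collapses. The collapses with nonempty $q$ form the set $\cD^Q$, and their subscripts lie in $\cD^Q\cup\{\pi\}$. The \emph{regular} diagrams are $\Omega$, $\pi$, the elements $\kappa$ of $\cD^Q$, and their successors $\kappa^{+k}$ $(0<k<\omega)$. The letters $\kappa,\lambda,\mu,\sigma,\tau$ denote regular diagrams.

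For $\eta=d^q_\sigma\alpha$ let $b(\eta)=\alpha$, and let $c(\eta)$ list $\alpha$ and the entries of $q$. The set $S(\alpha)$ of \emph{components} of $\alpha$ is empty for $0,\Omega,\pi$, and otherwise
\[
\begin{array}{ll}
S(\alpha_1+\cdots+\alpha_n)=\{\alpha_1,\ \alpha_2+\cdots+\alpha_n\}, & S(\varphi\alpha\beta)=\{\alpha,\beta\},\\
S(\kappa^{+k})=\{\kappa\}, & S(\eta)=\{\sigma\}\cup c(\eta)\quad(\eta\in\cD_\sigma).
\end{array}
\]
Subdiagrams are obtained by iterating $S$, and $\ell\alpha$ is the length of $\alpha$. The relation $\prec$ is the transitive closure of $\{(\eta,\sigma):\eta\in\cD_\sigma\}$, and $\preceq$ is its reflexive closure.

For $\alpha\notin\cD$ put $K_\sigma\alpha=K_\sigma S(\alpha)$. For $\alpha\in\cD_\tau$ put
\[
K_\sigma\alpha=\begin{cases}
\{\alpha\}&\text{if }\alpha\prec\sigma,\\
K_\sigma S(\alpha)&\text{if }\sigma<\tau,\\
K_\sigma\tau&\text{otherwise.}
\end{cases}
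\]
The ordering obeys the following clauses.
\begin{description}
\item[(O1)] Sums and $\varphi$-terms are compared by the usual rules, with regular diagrams and collapses counted as strongly critical. We have $S(\alpha)<\alpha$ for $\alpha\notin\cD$, and $\cD_\sigma<\sigma$. Each diagram is below some $\omega_n(\pi+1)$, where $\omega_0(\alpha)=\alpha$ and $\omega_{n+1}(\alpha)=\omega^{\omega_n(\alpha)}$.
\item[(O2)] The regular diagrams lie in $[\Omega,\pi]$. A strongly critical diagram below $\Omega$ is in $\cD_\Omega$. We have $\kappa<\kappa^+=\kappa^{+1}<\kappa^{+2}<\cdots<\pi$ for $\kappa\in\cD^Q$. A strongly critical diagram in $(\kappa,\kappa^{+k}]$ is in $\{\kappa^{+j}\}\cup\cD_{\kappa^{+j}}$ for some $j\leq k$.
\item[(O3)] If $\gamma\in\cD_\sigma$, $\eta\in\cD_\tau$ and $\sigma<\tau$, then $\gamma<\eta$ iff $\sigma\leq\eta$ or $\gamma\leq K_\sigma\eta$.
\item[(O4)] If $\gamma,\eta\in\cD_\sigma$, then $\gamma<\eta$ iff either $\gamma\leq K_\sigma c(\eta)$, or $K_\sigma c(\gamma)<\eta$ and $c(\gamma)<_{lex}c(\eta)$. Here $<_{lex}$ compares the arguments $b$ first, and then the sequences $q$ lexicographically.
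\end{description}

The finite set $\cB_\lambda(\alpha)$ collects arguments of collapses with subscript $\lambda$. We use only that $b(\alpha)\in\cB_\tau(\alpha)$ for $\alpha\in\cD_\tau$, and that $\cB_\lambda(S(\alpha))\subseteq\cB_\lambda(\alpha)$ if $\alpha\notin\cD$, or if $\alpha\in\cD_\tau$ with $\lambda\leq\tau$. Put $\cB_{>\sigma}(\alpha)=\bigcup_{\lambda>\sigma}\cB_\lambda(\alpha)$. Every $\eta\in\cD_\sigma$ is required to satisfy
\begin{equation}\label{eq:nf}
\cB_{>\sigma}(S(\eta))<b(\eta).
\end{equation}

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item\label{K1} Each $\delta\in K_\sigma\alpha$ is a subdiagram of $\alpha$ with $\delta\prec\sigma$. Hence $K_\sigma\alpha=\emptyset$ unless $\sigma$ is a proper subdiagram of $\alpha$.
\item\label{K2} If $\lambda<\sigma$, then $K_\lambda K_\sigma\alpha\subseteq K_\lambda\alpha$.
\item\label{K3} If $\gamma\in\cD_\tau$ and $\gamma\leq\alpha<\tau$, then $\gamma\leq K_\tau\alpha$.
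\item\label{K4} If $\eta\in\cD_\tau$ and $\lambda\leq\tau$, then $K_\lambda S(\eta)<\eta$.
\item\label{K5} $K_\sigma\alpha\leq\alpha$.
\end{enumerate}
\end{lemma}
\bprf All items except \ref{K4} are shown by induction on $\ell\alpha$. Item \ref{K1} is immediate.

\ref{K2}. The first two cases of the definition of $K_\sigma\alpha$, and the case $\alpha\notin\cD$, are trivial or follow from IH. So let $\alpha\in\cD_\tau$ and $K_\sigma\alpha=K_\sigma\tau$. If $\alpha\not\prec\lambda$, then $K_\lambda\tau\subseteq K_\lambda\alpha$, and IH applies. If $\alpha\prec\lambda$, then following the subscripts from $\alpha$ up to $\lambda$ gives $K_\sigma\alpha=K_\sigma\lambda$, and $K_\lambda K_\sigma\lambda=\emptyset$ by \ref{K1}.

\ref{K3}. If $\alpha\notin\cD$, then $\gamma\leq S(\alpha)$ by (O1) and (O2), and IH applies. Let $\alpha\in\cD_\sigma$. If $\alpha\prec\tau$, then $K_\tau\alpha=\{\alpha\}$. If $\tau<\sigma$, use (O3). Otherwise $\gamma<\sigma<\tau$ and $K_\tau\alpha=K_\tau\sigma$, and IH applies.

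\ref{K4}. Let $\delta\in K_\lambda S(\eta)$ and $\delta\in\cD_\mu$. Then $\mu\leq\lambda$ and $\delta\in K_\mu\delta$, so $\delta\in K_\mu S(\eta)$ by \ref{K2}. This set is $K_\mu\eta$ if $\mu<\tau$, and it is $K_\tau c(\eta)$ if $\mu=\tau$. Thus $\delta<\eta$ by (O3) or (O4).

\ref{K5}. By IH and \ref{K4} we may assume that $\alpha\in\cD_\tau$, $\tau\not\preceq\sigma$ and $K_\sigma\alpha=K_\sigma\tau$. Let $\delta\in K_\sigma\tau$. Then $\delta\leq\tau$ by IH, and $\delta\neq\tau$ because $\delta\prec\sigma$. Since $K_\tau\delta=\emptyset$ by \ref{K1}, item \ref{K3} gives $\delta<\alpha$.
\eprf

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item\label{B1} If $\alpha\prec\beta\in\cD$, then $b(\beta)<b(\alpha)$.
\item\label{B2} If $\beta\in\cD_\tau$, $\lambda<\tau$ and $\cB_{>\lambda}(\beta)<\alpha$, then $b(\beta)<\alpha$ and $\cB_{>\lambda}(S(\beta))<\alpha$.
\end{enumerate}
\end{lemma}
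\bprf \ref{B1}. We may assume $\alpha\in\cD_\beta$. Then $b(\beta)\in\cB_{>\beta}(\beta)<b(\alpha)$ by (\ref{eq:nf}).

\ref{B2}. We have $b(\beta)\in\cB_\tau(\beta)<\alpha$. For $\lambda<\mu\leq\tau$ we have $\cB_\mu(S(\beta))\subseteq\cB_\mu(\beta)<\alpha$. For $\mu>\tau$ we have $\cB_\mu(S(\beta))<b(\beta)$ by (\ref{eq:nf}).
\eprf

\subsection{The relations $\prec_i$}

Let $\rho=d^q_\sigma\alpha\in\cD^Q$. The sequence $q$ consists of quadruples
\[
(i,\ rg_i(\rho),\ pd_i(\rho),\ st_i(\rho))\qquad(i\in In(\rho)),
\]
where $N-1\in In(\rho)\subseteq\{2,\ldots,N-1\}$ and $pd_i(\rho)\in\cD^Q\cup\{\pi\}$. Write $in_i(\rho)$ for the pair $(st_i(\rho),rg_i(\rho))$. For the remaining $i\in\{2,\ldots,N-1\}$ put $pd_i(\rho)=pd_{i+1}(\rho)$ and $in_i(\rho)=in_i(pd_i(\rho))$. This pair may be undefined, since $in_i(\pi)$ is undefined.

Let $\prec_i$ be the transitive closure of $\{(\rho,pd_i(\rho)):\rho\in\cD^Q\}$. The set $\{\tau:\rho\preceq_i\tau\}$ is a finite $\prec_i$-chain ending in $\pi$. The following conditions are part of the definition of $Od(\Pi_N)$ in \cite[Subsection 4.5]{II}. In (Q1)--(Q3), $i\in In(\rho)$, $\kappa=rg_i(\rho)$ and $\rho'=pd_i(\rho)$.
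\begin{description}
\item[(Q0)] $pd_2(\rho)=\sigma$ and $rg_{N-1}(\rho)=\pi$. If $pd_{N-1}(\rho)=\pi$, then $\sigma=\pi$ and $st_{N-1}(\rho)\leq b(\rho)$.
\item[(Q1)] $\rho'\preceq_i\kappa$. If $i<N-1$, then $\kappa\preceq_i pd_{i+1}(\rho)\neq\rho'$, $in_i(\kappa)=in_i(pd_{i+1}(\rho))$ and $st_i(\rho)<\kappa^+$ (with $\pi^+=\infty$).
\item[(Q2)] One of the following holds.
\begin{description}
\item[(a)] $\kappa=\rho'$, and $\cB_{>\kappa}(st_i(\rho))<b(\xi)$ for the $\xi$ with $\rho\preceq\xi\in\cD_\kappa$.
\item[(b)] $\kappa=rg_i(\rho')$ and $st_i(\rho)<st_i(\rho')$.
\item[(c)] $rg_i(\rho')\prec_i\kappa$, and $rg_i(\tau)\preceq_i\kappa$ whenever $rg_i(\rho')\preceq_i\tau\prec_i\kappa$. Moreover there is a least $\sigma_1$ with $\rho'\prec_i\sigma_1\prec_i\kappa$ and $rg_i(\sigma_1)=\kappa$, and $st_i(\rho)<st_i(\sigma_1)$.
\end{description}
\item[(Q3)] $K_\lambda st_i(\rho)<\rho$ for all $\lambda\leq\kappa$.
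\end{description}
By (Q0) and (Q1), $\prec_{i+1}$ is included in $\prec_i$, and $\prec_2$ is $\prec$ on $\cD^Q\cup\{\pi\}$.

\begin{lemma}\label{lem:R}
Suppose that $\kappa=rg_i(\rho)$ is defined. Then $\rho\prec_i\kappa$, and the following hold.
\begin{enumerate}
\item\label{R1} If $\rho\prec_i\tau\prec_i\kappa$, then $rg_i(\tau)\preceq_i\kappa$. If moreover $rg_i(\tau)=\kappa$, then $st_i(\rho)\leq st_i(\tau)$, with strict inequality when $i\in In(\rho)$.
\item\label{R2} Let $\rho^*$ be the diagram with $\rho\preceq_i\rho^*$ and $pd_i(\rho^*)=\kappa$. Then $i\in In(\rho^*)$, $rg_i(\rho^*)=\kappa$, and $\rho^*$ satisfies {\rm (Q2a)}.
\item\label{R3} Let $N-1>i\in In(\rho)$. Then $\kappa\neq\pi$, and $i\notin In(\delta)$ for every $\delta$ with $\kappa\preceq_i\delta\prec_i pd_{i+1}(\rho)$.
\end{enumerate}
\end{lemma}
\bprf We show $\rho\prec_i\kappa$ and \ref{R1} by induction on $\ell\rho$. Put $\rho'=pd_i(\rho)$. If $i\notin In(\rho)$ or (Q2b) holds, apply IH to $\rho'$. Under (Q2a) there is no such $\tau$. Assume (Q2c). If $\tau\prec_i rg_i(\rho')$, then $rg_i(\tau)\preceq_i rg_i(\rho')\prec_i\kappa$ by IH. Otherwise $rg_i(\tau)\preceq_i\kappa$ by (Q2c). If $rg_i(\tau)=\kappa$, then $\sigma_1\preceq_i\tau$, and so $st_i(\rho)<st_i(\sigma_1)\leq st_i(\tau)$ by IH.

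\ref{R2}. We have $\rho^*\prec_i rg_i(\rho^*)\preceq_i\kappa$, so $rg_i(\rho^*)=\kappa$. Each of $i\notin In(\rho^*)$, (Q2b) and (Q2c) would give $rg_i(\kappa)\preceq_i\kappa$, which is impossible.

\ref{R3}. If $\kappa=\pi$, then (Q1) for $\rho^*$ gives $\pi\preceq_i pd_{i+1}(\rho^*)\neq\pi$, a contradiction. Next put $\tau=pd_{i+1}(\rho)$, and suppose that $\delta$ is least with $\kappa\preceq_i\delta\prec_i\tau$ and $i\in In(\delta)$. Then $in_i(\delta)=in_i(\kappa)=in_i(\tau)$ by (Q1). Thus $\delta\prec_i\tau\prec_i rg_i(\tau)=rg_i(\delta)$ and $st_i(\delta)=st_i(\tau)$, contrary to \ref{R1}.
\eprf

\begin{lemma}\label{lem:bound}
$c(\eta)\leq\max\{\pi,b(\eta)\}$ for every $\eta\in\cD$.
\end{lemma}
\bprf Only the entries $st_i(\eta)$ need attention. For $i<N-1$ they are below $\pi$ by (Q1) and Lemma \ref{lem:R}.\ref{R3}. For $i=N-1$ we have $st_i(\eta)\leq st_i(\eta^*)\leq b(\eta^*)\leq b(\eta)$ by Lemma \ref{lem:R}, (Q0) and Lemma \ref{lem:B}.\ref{B1}.
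\eprf

\section{Infinite paths}\label{sec:path}

In this section we show that an infinite path has exactly one critical point.

\begin{definition}\label{df:path}\rm
\begin{enumerate}
\item An \emph{$i$-path} is a subset of $\cD^Q\cup\{\pi\}$ which is linearly ordered by $\prec_i$ and closed under $pd_i$.
\item For any set $P$ of diagrams put $P_2=P$, and for $2\leq i<N-1$ put
\[
P_{i+1}=\{\eta\in P_i:\ \rho\prec_{i+1}\eta\text{ for all but finitely many }\rho\in P_i\}.
\]
\item For $2\leq i\leq N-1$, a diagram $\kappa$ is \emph{$i$-critical} for $P$ if infinitely many $\rho\in P_i$ satisfy $i\in In(\rho)$ and $rg_i(\rho)=\kappa$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
Let $i<N-1$, and let $P_i$ be an infinite $i$-path. Then $P_{i+1}$ is an $(i+1)$-path. If there is an $i$-critical point, then it is unique and $P_{i+1}$ is finite. If there is none, then $P_{i+1}$ is infinite.
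\end{lemma}
\bprf The set $P_{i+1}$ is closed under $pd_{i+1}$ because $P_i$ is. Any two of its elements lie $\prec_{i+1}$-above a common diagram, so they are comparable.

Enumerate $P_i$ as $p_0=\pi,p_1,p_2,\ldots$ with $pd_i(p_{n+1})=p_n$. Put $I=\{n>0:i\in In(p_n)\}$, and define $f$ and $r$ by
\[
p_{f(n)}=pd_{i+1}(p_n)\quad(n>0),\qquad p_{r(n)}=rg_i(p_n)\quad(n\in I).
\]
Then $f(n)=n-1$ for $n\notin I$. For $m,n\in I$, (Q1) and Lemma \ref{lem:R} give
\begin{gather}
f(n)\leq r(n)<n\quad\text{and}\quad(f(n),r(n)]\cap I=\emptyset,\label{eq:gap}\\
r(n)<m<n\ \Rightarrow\ r(n)\leq r(m).\label{eq:nest}
\end{gather}
The diagram $p_k$ is $i$-critical iff $r$ takes the value $k$ infinitely often.

\smallskip\noindent{\bf Case 1}. Some $p_k$ is $i$-critical. Let $m>k$. Infinitely many $n>m$ have $f(n)\leq r(n)=k$, and hence $p_n\not\prec_{i+1}p_m$. Thus $P_{i+1}\subseteq\{p_0,\ldots,p_k\}$. If $p_{k'}$ with $k'>k$ were also $i$-critical, we could choose $n>m>k'$ with $r(m)=k$ and $r(n)=k'$, contrary to (\ref{eq:nest}).

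\smallskip\noindent{\bf Case 2}. The function $r$ is finite-to-one. Call $m$ a \emph{cut} if $f(n)\geq m$ for all $n>m$. In that case iterating $f$ from any $n>m$ leads to $m$, so $p_m\in P_{i+1}$. It suffices to find arbitrarily large cuts.

If $I$ is finite, then every $m$ beyond $I$ is a cut. Otherwise take any $k\in I$, and let $m$ be the largest element of $I$ with $r(m)<k$. It exists because $r$ is finite-to-one, and $m\geq k$ because $r(k)<k$. Let $n>m$. If $n\notin I$, then $f(n)=n-1\geq m$. If $n\in I$, then $r(n)\geq k>r(m)$, so $r(n)\geq m$ by (\ref{eq:nest}). As $m\in I$, (\ref{eq:gap}) gives $f(n)\geq m$. Hence $m$ is a cut.
\eprf

\begin{theorem}\label{th:path}
Let $P$ be an infinite $2$-path. There is exactly one pair $(i,\kappa)$ such that $\kappa$ is $i$-critical for $P$. For this pair, $P_i$ is an $i$-path containing $\kappa$, and $\kappa=\pi$ iff $i=N-1$.
\end{theorem}
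\bprf Let $i\leq N-1$ be largest such that $P_i$ is infinite. By Lemma \ref{lem:step}, $P_i$ is an $i$-path, and there is no $j$-critical point for $j<i$. There is none for $j>i$, since $P_j$ is finite. If $i<N-1$, Lemma \ref{lem:step} gives a unique $i$-critical $\kappa$, and $\kappa\neq\pi$ by Lemma \ref{lem:R}.\ref{R3}. If $i=N-1$, then $\pi$ is the unique $i$-critical point by (Q0). Finally $\kappa\in P_i$, because $\rho\prec_i rg_i(\rho)$.
\eprf

\section{Sets $\cC^\alpha(X)$ and the operator}\label{sec:op}

In this section $X$ is an arbitrary set of diagrams.

\begin{definition}\rm
\begin{align*}
\cC^\alpha(X)&=\{\gamma:\ K_\sigma\gamma\subseteq X\text{ for all }\sigma\leq\alpha\},\\
\cG(X)&=\{\alpha:\ \alpha\in\cC^\alpha(X)\text{ and }\cC^\alpha(X)|\alpha\subseteq X\},\\
P(X)&=\{\alpha\in\cG(X):\ X<\alpha\}.
\end{align*}
\end{definition}
The set $\cC^\alpha(X)$ grows with $X$ and shrinks as $\alpha$ grows. Since $K_\sigma\gamma<\sigma$, it depends only on $X|\alpha$. Hence $\alpha\in\cG(X)$ iff $\alpha\in P(X|\alpha)$.

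\begin{lemma}\label{lem:C}
\begin{enumerate}
\item\label{C1} If $\gamma\in\cD_\tau$ with $\tau\leq\alpha$, then $\gamma\in\cC^\alpha(X)$ implies $\gamma\in X$. For every other $\gamma$, we have $\gamma\in\cC^\alpha(X)$ iff $S(\gamma)\subseteq\cC^\alpha(X)$.
\item\label{C2} If $\gamma\in\cC^\alpha(X)$, then $K_\lambda\gamma\subseteq X\cup\cC^\alpha(X)$ for every $\lambda$.
\item\label{C3} If $\alpha\in\cG(X)$ and $\gamma\in\cC^\alpha(X)$, then $(K_\lambda\gamma)|\alpha\subseteq X$ for every $\lambda$. In particular $K_\lambda\alpha\subseteq X\cup\{\alpha\}$.
\end{enumerate}
\end{lemma}
\bprf Item \ref{C1} is read off from the definition of $K_\sigma$. Item \ref{C2} is trivial for $\lambda\leq\alpha$, and follows from Lemma \ref{lem:K}.\ref{K2} for $\lambda>\alpha$. Item \ref{C3} follows from \ref{C2} and Lemma \ref{lem:K}.\ref{K5}.
\eprf

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item\label{P1} If $\alpha\in P(X)$ and $\alpha\prec\sigma$, then $\sigma\in P(X)$.
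\item\label{P2} If $\alpha,\beta\in P(X)$ and $\alpha<\beta$, then $\alpha\prec\beta$.
\item\label{P3} If $P(X)$ has a least element, it is finite. If it is nonempty and has no least element, it is an infinite $2$-path.
\end{enumerate}
\end{lemma}
\bprf \ref{P1}. We may assume $\alpha\in\cD_\sigma$. Then $\sigma\in\cC^\alpha(X)$, and $K_\lambda\sigma<\alpha$ for $\lambda\leq\sigma$ by Lemma \ref{lem:K}.\ref{K4}. So $\sigma\in\cC^\sigma(X)$ by Lemma \ref{lem:C}.\ref{C3}. Let $\gamma\in\cC^\sigma(X)|\sigma$. Then $K_\sigma\gamma\subseteq X<\alpha$, whence $\gamma<\alpha$ by Lemma \ref{lem:K}.\ref{K3}. Thus $\gamma\in\cC^\alpha(X)|\alpha\subseteq X$.

\ref{P2}. We use induction on $\ell\alpha$. Since $\alpha\notin X$ and $\beta\in\cG(X)$, we have $\alpha\notin\cC^\beta(X)$. By Lemma \ref{lem:C}.\ref{C3} this means that $\alpha\in K_\lambda\alpha$ for some $\lambda\leq\beta$. Then $\alpha\prec\lambda$, and $\lambda\in P(X)$ by \ref{P1}. IH gives $\lambda\preceq\beta$.

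\ref{P3}. By \ref{P2}, all elements are subdiagrams of a least one. If there is no least element, then by \ref{P1} and \ref{P2} each $\eta\in P(X)$ is the subscript of some $\eta'\in P(X)$. For the same reason $\eta'$ is a subscript, and so is regular. Hence $\eta'\in\cD^Q$ and $\eta\in\cD^Q\cup\{\pi\}$. Now \ref{P1} and \ref{P2} say that $P(X)$ is a $2$-path.
\eprf

\begin{definition}\label{df:op}\rm
$\alpha\in\Gamma(X)$ iff $\alpha<\pi$ and one of the following holds:
\begin{enumerate}
\item $\alpha$ is the least element of $P(X)$;
\item $\alpha$ is $i$-critical for $P(X)$ for some $i$ with $2\leq i\leq N-2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:op}
$\Gamma$ is a $\Pi^0_{N-1}$-operator. The set $\Gamma(X)$ is included in $P(X)$ and has at most one element.
\end{lemma}
\bprf The relation $\gamma\in\cC^\alpha(X)$ says that $X$ includes a finite set computed from $\alpha$ and $\gamma$. So $P(X)$ is $\Pi^0_1$, and the first alternative is $\Pi^0_2$.

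By induction on $i$, the set $P(X)_i$ is $\Sigma^0_i$. Indeed, the phrase ``for all but finitely many $\rho\in P(X)_i$'' puts the quantifiers $\exists\forall$ in front of a $\Pi^0_i$-formula. The phrase ``infinitely many $\rho\in P(X)_i$'' puts $\forall\exists$ in front of a $\Sigma^0_i$-formula. Thus being $i$-critical is $\Pi^0_{i+1}$, and $i+1\leq N-1$.

A finite set has no critical points. So the second assertion follows from Lemma \ref{lem:chain}.\ref{P3} and Theorem \ref{th:path}.
\eprf

\section{Wellfoundedness proof by means of inductive definitions}\label{sec:fix}

\begin{theorem}\label{th:fix}
For each diagram $\alpha<\Omega$ of $Od(\Pi_N)$, the theory $\Fix$ proves that $(Od(\Pi_N)|\alpha,<)$ is a well ordering.
\end{theorem}

We argue in $\Fix$. Let $\cW=\Gamma^\infty$ for the operator of Definition \ref{df:op}, and let $\cW_\pi=\cC^\pi(\cW)$. Note that $\cW_\pi\subseteq\cC^\alpha(\cW)$ for every $\alpha$.

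\subsection{The set $\cW$}

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item\label{W1} $TI[\cW]$ holds. Moreover $\Gamma(\cW|\alpha)=\{\alpha\}$ for $\alpha\in\cW$, and $\Gamma(\cW)=\emptyset$.
\item\label{W2} $\cW\subseteq\cG(\cW)$ and $\cW\subseteq\cW_\pi|\pi$.
\item\label{W3} If $\gamma\in\cC^\alpha(\cW)$, $\delta\in\cW$ and $\gamma\leq\delta\leq\alpha$, then $\gamma\in\cW$.
\end{enumerate}
\end{lemma}
\bprf \ref{W1}. Let $\alpha\in\Gamma(\Gamma^y)$ and $\beta\in\Gamma(\Gamma^z)$. By Lemma \ref{lem:op}, $y=z$ implies $\alpha=\beta$, while $y<z$ implies $\alpha\in\Gamma^z<\beta$. So each $\alpha\in\cW$ lies in $\Gamma(\Gamma^y)$ for a unique ordinal $y=|\alpha|$, and $\alpha\mapsto|\alpha|$ is strictly increasing. This gives $TI[\cW]$ and $\Gamma^{|\alpha|}=\cW|\alpha$. An element of $\Gamma(\cW)$ would lie above all of $\cW$, and would belong to $\cW$ by the closure axiom.

\ref{W2}. For $\alpha\in\cW$ we have $\alpha<\pi$ and $\alpha\in P(\cW|\alpha)$ by \ref{W1}. So $\alpha\in\cG(\cW)$, and $\alpha\in\cW_\pi$ by Lemma \ref{lem:C}.\ref{C3}.

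\ref{W3}. If $\gamma\neq\delta$, then $\gamma\in\cC^\delta(\cW)|\delta\subseteq\cW$ by \ref{W2}.
\eprf

The next lemma describes what happens when a candidate is passed over.

\begin{lemma}\label{lem:skip}
Suppose that $\eta<\pi$ and $\eta\in\cG(\cW)\setminus\cW$. Then $\eta\in\cD^Q$, and for some $\kappa$ there is a definable infinite sequence $\nu_0>\nu_1>\cdots$ in $\cC^\kappa(\cW)$ such that either
\begin{enumerate}
\item[\rm(i)] $\kappa=\pi$ and $\nu_0\leq b(\eta)$, or
\item[\rm(ii)] $\kappa\in\cD^Q$, $\nu_0<\kappa^+$ and $\cB_{>\kappa}(\nu_0)<b(\eta)$.
\end{enumerate}
\end{lemma}
\bprf Put $X=\cW|\eta$ and $P=P(X)$, so that $\eta\in P$. Either $X=\cW$, or $X=\cW|\beta$ for the least $\beta\in\cW$ above $\eta$. In both cases, by Lemma \ref{lem:W}.\ref{W1},
\begin{equation}\label{eq:above}
\Gamma(X)\text{ has no element }\leq\eta.
\end{equation}
Hence $P$ has no least element. So it is an infinite $2$-path, and $\eta\in\cD^Q$. Let $(i,\kappa)$ be given by Theorem \ref{th:path}. Either $\kappa=\pi$ or $\kappa\in\Gamma(X)$. Therefore $\eta<\kappa$ by (\ref{eq:above}), and $\eta\prec\kappa$.

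Let $\rho_0\succ_i\rho_1\succ_i\cdots$ enumerate the $\rho\in P_i$ with $i\in In(\rho)$ and $rg_i(\rho)=\kappa$. Put $\nu_j=st_i(\rho_j)$. The $\nu_j$ decrease strictly by Lemma \ref{lem:R}.\ref{R1}. Since $\rho_j\in\cG(X)$, we have $\nu_j\in S(\rho_j)\subseteq\cC^{\rho_j}(X)$. So (Q3) and Lemma \ref{lem:C}.\ref{C3} give $\nu_j\in\cC^\kappa(X)\subseteq\cC^\kappa(\cW)$.

By Lemma \ref{lem:R}.\ref{R2} we have $\rho_0=\rho_0^*$. Thus $pd_i(\rho_0)=\kappa$, and $\rho_0$ satisfies (Q2a). Let $\xi$ be the unique element of $P\cap\cD_\kappa$. Then $\rho_0\preceq\xi$ and $\eta\preceq\xi$, and $b(\xi)\leq b(\eta)$ by Lemma \ref{lem:B}.\ref{B1}. If $i=N-1$, then (Q0) gives $\rho_0=\xi$ and $\nu_0\leq b(\xi)$, so (i) holds. If $i<N-1$, then (ii) follows from (Q1) and (Q2a).
\eprf

\subsection{The set $\cW_\pi$}

\begin{lemma}\label{lem:closed}
$\cW_\pi|\pi=\cW$.
\end{lemma}
\bprf A collapse in $\cW_\pi$ is in $\cW$ by Lemma \ref{lem:C}.\ref{C1}. By induction on length it therefore suffices to show:
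\begin{center}
if $\alpha<\pi$, $\alpha\notin\cD$ and $S(\alpha)\subseteq\cW$, then $\alpha\in\cW$.
\end{center}
Let $w(\alpha)$ be the number $0$, $1$, $2$, $3$ or $3+k$, according as $\alpha$ is $0$, a sum, a $\varphi$-term, $\Omega$ or $\kappa^{+k}$, followed by the components of $\alpha$ from left to right. We use main induction on $w(\alpha)$ in the lexicographic ordering, which is available by $TI[\cW]$.

By Lemma \ref{lem:skip} it is enough to show $\alpha\in\cG(\cW)$. We have $\alpha\in\cW_\pi\subseteq\cC^\alpha(\cW)$. Let $\gamma\in\cC^\alpha(\cW)|\alpha$. We show $\gamma\in\cW$ by subsidiary induction on $\ell\gamma$. By Lemma \ref{lem:W}.\ref{W3} we may assume $S(\alpha)<\gamma$.

Suppose $\gamma\in\cD_\tau$. If $\alpha<\tau$, then Lemmata \ref{lem:K}.\ref{K3} and \ref{lem:K}.\ref{K5} would give $\gamma\leq S(\alpha)$. So $\tau\leq\alpha$, and $\gamma\in\cW$ by Lemma \ref{lem:C}.\ref{C1}.

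Suppose $\gamma\notin\cD$. Then $S(\gamma)\subseteq\cW$ by SIH. By (O1) and (O2), $S(\alpha)<\gamma<\alpha$ implies that $w(\gamma)$ precedes $w(\alpha)$. So MIH applies.
\eprf

\begin{lemma}\label{lem:TI}
For each $n$, $TI[\cW_\pi|\omega_n(\pi+1)]$ is provable.
\end{lemma}
\bprf This is Gentzen's argument \cite{Ge}, by metainduction on $n$. The case $n=0$ follows from Lemma \ref{lem:closed} and $TI[\cW]$. For $F$ progressive on $\cW_\pi$ let
\[
\alpha\in F^*\ :\Leftrightarrow\ \forall\beta\in\cW_\pi\,[\,\cW_\pi|\beta\subseteq F\to\cW_\pi|(\beta+\omega^\alpha)\subseteq F\,].
\]
A diagram is in $\cW_\pi$ iff the exponents of its Cantor normal form are. Hence each $\gamma\in\cW_\pi|(\beta+\omega^\alpha)$ satisfies $\gamma\leq\beta$, or $\gamma<\beta+\omega^{\alpha_0}\cdot m$ for some $\alpha_0\in\cW_\pi|\alpha$ and $m<\omega$. Induction on $m$ now shows that $F^*$ is progressive on $\cW_\pi$. By the case $n$ we get $\omega_n(\pi+1)\in F^*$. Taking $\beta=0$ gives the case $n+1$.
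\eprf

\subsection{Wellfoundedness proof (concluded)}

\begin{lemma}\label{lem:main}
For each $n$ the following is provable. If $\eta\in\cD$, $S(\eta)\subseteq\cW_\pi$ and $b(\eta)<\omega_n(\pi+1)$, then $\eta\in\cW$.
\end{lemma}
\bprf By Lemma \ref{lem:bound}, $c(\eta)$ is a sequence of bounded length over $\cW_\pi|\omega_n(\pi+1)$. So Lemma \ref{lem:TI} allows main induction on $c(\eta)$ along $<_{lex}$. Let $\eta\in\cD_\sigma$.

\begin{claim}\label{cl:1}
If $\beta\in\cC^\lambda(\cW)$ and $\cB_{>\lambda}(\beta)<b(\eta)$, then $\beta\in\cW_\pi$.
\end{claim}
We use induction on $\ell\beta$ and Lemma \ref{lem:C}.\ref{C1}. If $\beta\notin\cD$, apply IH to its components. Let $\beta\in\cD_\tau$. If $\tau\leq\lambda$, then $\beta\in\cW$. If $\tau>\lambda$, then Lemma \ref{lem:B}.\ref{B2} and IH give $b(\beta)<b(\eta)$ and $S(\beta)\subseteq\cW_\pi$, so $\beta\in\cW$ by MIH. Since $\cW\subseteq\cW_\pi$, the claim follows.

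\begin{claim}\label{cl:2}
$\eta\in\cG(\cW)$.
\end{claim}
From $S(\eta)\subseteq\cW_\pi$ and $\eta<\sigma$ we get $\eta\in\cC^\eta(\cW)$. Let $\gamma\in\cC^\eta(\cW)|\eta$. We show $\gamma\in\cW$ by subsidiary induction on $\ell\gamma$. If $\gamma\notin\cD$, use SIH and Lemma \ref{lem:closed}. If $\gamma\in\cD_\tau$ with $\tau\leq\eta$, use Lemma \ref{lem:C}.\ref{C1}. So let $\gamma\in\cD_\tau$ with $\eta<\tau$.

\smallskip\noindent{\bf Case 1}. $\tau\leq\sigma$ and $\gamma\leq K_\tau S(\eta)$. The set $K_\tau S(\eta)$ is included in $\cW$, and it lies below $\eta$ by Lemma \ref{lem:K}.\ref{K4}. So $\gamma\in\cW$ by Lemma \ref{lem:W}.\ref{W3}.

\smallskip\noindent{\bf Case 2}. Otherwise. By (O3) and (O4), either $\tau>\sigma$, or $\tau=\sigma$ and $c(\gamma)<_{lex}c(\eta)$. We first check that
\begin{equation}\label{eq:lift}
S(\gamma)\subseteq\cC^\sigma(\cW).
\end{equation}
Let $\lambda\leq\sigma$ and $\delta\in K_\lambda S(\gamma)$. Then $\ell\delta<\ell\gamma$, and $\delta<\gamma$ by Lemma \ref{lem:K}.\ref{K4}. Since $S(\gamma)\subseteq\cC^\eta(\cW)$, Lemma \ref{lem:C}.\ref{C2} gives $\delta\in\cW\cup\cC^\eta(\cW)$. So $\delta\in\cW$ by SIH, which proves (\ref{eq:lift}).

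If $\tau>\sigma$, then $\sigma\in\cW_\pi|\pi=\cW$, and (\ref{eq:lift}) gives $\gamma\in\cC^\sigma(\cW)|\sigma\subseteq\cW$. If $\tau=\sigma$, then $\cB_{>\sigma}(S(\gamma))<b(\gamma)\leq b(\eta)$ by (\ref{eq:nf}). So $S(\gamma)\subseteq\cW_\pi$ by (\ref{eq:lift}) and Claim \ref{cl:1}, and $\gamma\in\cW$ by MIH. This proves Claim \ref{cl:2}.

\medskip
Now suppose $\eta\notin\cW$, and take $\kappa$ and $\nu_0>\nu_1>\cdots$ from Lemma \ref{lem:skip}. In case (i) the sequence lies in $\cW_\pi|\omega_n(\pi+1)$, contrary to Lemma \ref{lem:TI}. In case (ii), Claim \ref{cl:1} gives $\nu_0\in\cW_\pi|\pi=\cW$. Every regular diagram $\leq\nu_0$ is $\leq\kappa$ by (O2), so $\cC^\kappa(\cW)\subseteq\cC^{\nu_0}(\cW)$. Then all $\nu_j$ are in $\cW$ by Lemma \ref{lem:W}.\ref{W3}, contrary to $TI[\cW]$.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:fix}. Given $\alpha<\Omega$, choose $n$ such that all subdiagrams of $\alpha$ are below $\omega_n(\pi+1)$. By induction on length, each of them is in $\cW_\pi$: use Lemma \ref{lem:main} for collapses, and Lemma \ref{lem:C}.\ref{C1} for the others. So $\alpha\in\cW_\pi|\pi=\cW\subseteq\cG(\cW)$. No regular diagram is $\leq\alpha$, and hence $\cC^\alpha(\cW)=Od$. Therefore $Od|\alpha\subseteq\cW$, and $TI[Od|\alpha]$ follows from $TI[\cW]$.
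\eprf

\section{Wellfoundedness proof in $\KP$}\label{sec:kp}

\begin{theorem}\label{th:kp}
For each diagram $\alpha<\Omega$ of $Od(\Pi_N)$, the theory $\KP$ proves that $(Od(\Pi_N)|\alpha,<)$ is a well ordering.
\end{theorem}
\bprf It suffices to verify in $\KP$ the axioms used in Section \ref{sec:fix}. The stages $\Gamma^x$ are defined by $\Sigma$-recursion on the ordinals, and Foundation gives both induction schemata for all set-theoretic formulas. The closure axiom follows by the reflection argument of Richter and Aczel \cite{RA}, which we recall.

Let $\theta(f,s)$ be a $\Delta_0$-formula, with $\omega$ and its arithmetic as parameters, which says that $f=(\Gamma^y)_{y\leq x}$ for some ordinal $x$ and that the finite set coded by $s$ is included in $f(x)$. Then $s\subseteq\cW$ iff $\exists f\,\theta(f,s)$.

In the definition of $\Gamma(X)$, the set $X$ occurs only in statements $s\subseteq X$ with $s$ finite. So $\beta\in\Gamma(\cW)$ is expressed by $N-1$ alternating blocks of number quantifiers, the first of them universal, followed by a Boolean combination of $\Sigma_1$-formulas. Such a combination has both a $\Sigma_2$ and a $\Pi_2$ prenex form. The whole formula is therefore $\Pi_N$.

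Assume that it holds. Reflect it to a transitive set $z$ containing the parameters and the one-term sequence $(\Gamma^0)$. Let $x$ be the supremum of the ordinals $x'$ with $(\Gamma^y)_{y\leq x'}\in z$. Then $\exists f\in z\,\theta(f,s)$ holds iff $s\subseteq\Gamma^x$. So the reflected formula says that $\beta\in\Gamma(\Gamma^x)$, whence $\beta\in\Gamma^{x+1}\subseteq\cW$.
\eprf

\end{document}
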